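\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{theor}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\SHD}{\mathrm{SHD}}
\newcommand{\AHD}{\mathrm{AHD}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cng}{\operatorname{cong}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PNP}{\mathrm{P} = \mathrm{NP}}

\title{\Large \bf Approximating Hose Network Design with Dynamic Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In hose network design, every terminal of an undirected network comes with a bound on its total traffic, and one has to buy the cheapest edge capacities that can carry each traffic pattern obeying these bounds. We study dynamic routing, where the flow may depend on the pattern. In the symmetric model, any two terminals may communicate. In the asymmetric model, traffic goes from senders to receivers, and the ratio $\rho \geq 1$ between the total bounds of the two sides is called the imbalance.

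Using the recently announced hardness of uniform sparsest cut, we show that the asymmetric problem has no constant factor approximation unless $\PNP$, even with a single sender. For every fixed imbalance $\rho$, we determine the best possible factor exactly: it is $\rho$ with a single sender and $\max(\rho, 3)$ in general. For the symmetric problem, which has a classical $2$-approximation, we rule out every factor below $5/3$. To our knowledge, no constant factor was previously excluded in either model.
\end{abstract}

\section{Introduction}

Robust network design is a family of problems in which capacity has to be installed before the traffic is known. The designer is given a set of possible traffic patterns and must be ready for all of them. The best known way to specify this set is the \emph{hose model} of Fingerhut et al.~\cite{FST97} and Duffield et al.~\cite{DGG99}, which only limits the total traffic at each terminal. It is the standard model for virtual private networks. This work concerns the two basic design problems in this model, symmetric hose design ($\SHD$) and asymmetric hose design ($\AHD$), when each pattern may be routed in its own way.

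The formal setting is as follows. Let $G$ be a connected undirected graph with edge set $E$ and edge costs $c \in \R_{\geq 0}^E$. A \emph{demand} $D$ gives a number $D(s,t) = D(t,s) \geq 0$ to each pair of distinct vertices, and we put $D(s,s) = 0$. A \emph{reservation} is a vector $u \in \R_{\geq 0}^E$, and its cost is $c \cdot u$. We say that $u$ \emph{supports} $D$ if one can send $D(s,t)$ units of fractional flow between $s$ and $t$, simultaneously for all unordered pairs $\{s,t\}$, so that the total flow on each edge $e$ is at most $u_e$. Given a set $\Dc$ of demands, $u$ is \emph{feasible} if it supports each $D \in \Dc$. The minimum cost of a feasible reservation is denoted by $\OPT$. All input numbers are rational, and we write $b(S) := \sum_{v \in S} b_v$.

\begin{definition}[Symmetric Hose Design]
    Given $G$, $c$, and a set of terminals with bounds $b_v > 0$, let $\Dc$ consist of all demands between terminals with $\sum_t D(v,t) \leq b_v$ for each terminal $v$. The problem $\SHD$ asks for a feasible reservation of minimum cost.
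\end{definition}

\begin{definition}[Asymmetric Hose Design]
    The problem $\AHD$ is defined in the same way, except that the terminals are partitioned into senders $S$ and receivers $R$, and only sender--receiver pairs may have positive demand. As $G$ is undirected, we name the sides so that $b(S) \leq b(R)$. The \emph{imbalance} is $\rho := b(R)/b(S)$. An instance with $|S| = 1$ is called \emph{single-source}.
\end{definition}

For example, a single-source instance with $b(S) = k$ and unit bounds at the receivers asks for a network in which the source can serve any $k$ receivers at once. By an \emph{$\alpha$-approximation} we mean a polynomial time algorithm that outputs a feasible reservation of cost at most $\alpha \cdot \OPT$.

Fingerhut et al.~\cite{FST97} and Gupta et al.~\cite{GKK01} showed that routing on a tree gives a $2$-approximation for $\SHD$. For $\AHD$, tree embeddings give an $O(\log n)$-approximation on $n$-vertex graphs, an observation attributed to Gupta (see~\cite{Che07, GOS11}). On the negative side, Gupta et al.~\cite{GKK01} proved coNP-hardness in directed graphs, and Chekuri et al.~\cite{COSS07} proved it for single-source $\AHD$ in undirected graphs. Both of these results concern exact solutions.

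Chekuri~\cite{Che07} asked whether robust network design with dynamic routing has a constant factor approximation. Al-Najjar et al.~\cite{ABL21} gave a negative answer for the case where $\Dc$ is an arbitrary polytope. However, their reduction writes a Boolean formula into the inequalities that define $\Dc$. A hose model has just one inequality per terminal, so their technique does not apply to it. We know of no earlier result that excludes even an approximation scheme for $\AHD$, and of no hardness result at all for $\SHD$ in undirected graphs.

The main purpose of this work is to answer the question for the hose model. Our first theorem shows that no constant factor is possible, and gives the exact threshold for each imbalance.

\begin{theorem}\label{t1}
    Let $\rho > 1$ be a fixed rational number. Single-source $\AHD$ with imbalance $\rho$ has a $\rho$-approximation, and it has no $\alpha$-approximation for any constant $\alpha < \rho$ unless $\PNP$. In particular, single-source $\AHD$ has no constant factor approximation unless $\PNP$.
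\end{theorem}

With several senders a second obstacle appears, which is present even when the two sides are balanced. Together, the two obstacles determine the threshold.

\begin{theorem}\label{t2}
    Let $\rho \geq 1$ be a fixed rational number. $\AHD$ with imbalance $\rho$ has a $\max(\rho, 3)$-approximation, and it has no $\alpha$-approximation for any constant $\alpha < \max(\rho, 3)$ unless $\PNP$.
\end{theorem}

A more elaborate network extends the approach to the symmetric model. Here our bound is not known to be tight, and the range between $5/3$ and $2$ remains open.

\begin{theorem}\label{t3}
    $\SHD$ has no $\alpha$-approximation for any constant $\alpha < 5/3$ unless $\PNP$, even if all bounds $b_v$ are equal to one.
\end{theorem}

All three lower bounds rely on the hardness of uniform sparsest cut, which was established in a recent preprint of OpenAI~\cite{Ope26} and which we use as a black box. For the bounds $3$ and $5/3$ we also need the sparse cut in that reduction to be balanced, a property recorded by Bonnet~\cite{Bon26}. Our reductions call the approximation algorithm polynomially many times and use the reservations it returns. They do not address algorithms that only estimate the number $\OPT$.

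After a short account of related work, Section~\ref{sec:tech} reduces the theorems to statements about congestion and explains the ideas behind them. Sections~\ref{sec:single}, \ref{sec:asym} and~\ref{sec:sym} contain the three constructions. Appendix~\ref{sec:appa} proves the reduction from congestion to cost, and Appendix~\ref{sec:appb} gives the matching algorithms, which are simple.

\subsubsection*{Other Related Work}

Ben-Ameur and Kerivin~\cite{BK05} generalized the hose model to arbitrary polytopes of demands. Much of the literature considers \emph{oblivious} routing, where each pair of terminals fixes its routes in advance. If the routes may be split, the best oblivious solution can be found in polynomial time~\cite{BK05, ER04}. If each pair must use one path, the symmetric problem is solvable in polynomial time by the VPN theorem of Goyal et al.~\cite{GOS13}, and the asymmetric problem has constant factor approximations (see, e.g., Eisenbrand et al.~\cite{EGOS07}).

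These guarantees are relative to the best oblivious solution. Goyal et al.~\cite{GOS11} showed that this solution can cost $\Omega(\log n)$ times the dynamic optimum, already for single-source instances. Their example is an expander with one extra vertex joined to all the others, and the network in Section~\ref{sec:single} has the same shape. The connection between single-source instances and edge expansion goes back to Chekuri et al.~\cite{COSS07}.

\section{Our Results and Techniques}
\label{sec:tech}

By a \emph{network} we mean an instance without its costs. For a given network, let $\Uc$ be the set of feasible reservations. Averaging flows shows that $\Uc$ is convex, and it is clearly closed under increasing coordinates. The design problem is to minimize $c \cdot u$ over $u \in \Uc$. For a vector $u^0$ of positive capacities, we define its \emph{congestion} as
\[
    \cng(u^0) := \inf\{\lambda \geq 0 : \lambda u^0 \in \Uc\}.
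\]

\begin{definition}
    A family of networks has a \emph{$g$-gap} if there is a polynomial time algorithm that maps each 3CNF formula to a network in the family and a positive rational vector $u^0$, such that $u^0 \in \Uc$ if the formula is unsatisfiable, and $\cng(u^0) \geq g$ if it is satisfiable.
\end{definition}

The following three theorems are the core of the paper. In each of them, $\eps > 0$ is an arbitrary constant and $\rho$ is a fixed rational number.

\begin{theorem}\label{gapsingle}
    For $\rho > 1$, single-source networks with imbalance $\rho$ have a $(\rho - \eps)$-gap.
\end{theorem}

\begin{theorem}\label{gapasym}
    For $\rho \geq 1$, asymmetric networks with imbalance $\rho$ have a $(3 - \eps)$-gap.
\end{theorem}

\begin{theorem}\label{gapsym}
    Symmetric networks with unit bounds have a $(5/3 - \eps)$-gap.
\end{theorem}

Large congestion does not by itself imply large cost, since a designer may be able to repair a bottleneck by enlarging a few edges. We therefore use the Lagrangian reduction from congestion to cost due to Al-Najjar et al.~\cite{ABL21} (see also Carr and Vempala~\cite{CV02}). Appendix~\ref{sec:appa} contains a short proof of the form we need.

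\begin{theorem}[Reweighting]\label{reweight}
    Let $1 \leq \alpha < \beta$ be constants, and suppose that there is an $\alpha$-approximation for a family of networks with arbitrary positive costs. Then there is a polynomial time algorithm that, given a network in the family and a positive rational vector $u^0$, either finds $u \in \Uc$ with $u \leq \beta u^0$ or correctly reports that $u^0 \notin \Uc$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t1}, \ref{t2} and~\ref{t3}]
    The algorithms are given by Lemma~\ref{algo} in Appendix~\ref{sec:appb}. Suppose that one of the three families has an $\alpha$-approximation with $\alpha$ below the claimed bound. By Theorem~\ref{gapsingle}, \ref{gapasym} or~\ref{gapsym}, this family has a $g$-gap for some $g > \alpha$. (For Theorem~\ref{t2}, we use Theorem~\ref{gapsingle} if $\rho > 3$, and Theorem~\ref{gapasym} otherwise.) Fix $\beta$ with $\alpha < \beta < g$. Given a formula, build the network and $u^0$, and apply Theorem~\ref{reweight}. If we obtain a reservation, then $\cng(u^0) \leq \beta < g$, so the formula is unsatisfiable. Otherwise $u^0 \notin \Uc$, so the formula is satisfiable. Hence $\PNP$.
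\end{proof}

To bound congestion from below, we use the easy direction of flow duality. Let $\ell \in \R_{\geq 0}^E$ be edge lengths, and call $\ell \cdot u^0$ the \emph{volume}. Each unit of flow between $s$ and $t$ travels a distance of at least $\dist_\ell(s,t)$. Thus, for every $D \in \Dc$,
\begin{equation}\label{eq:dual}
    \cng(u^0) \cdot (\ell \cdot u^0) \geq \sum_{\{s,t\}} D(s,t) \dist_\ell(s,t).
\end{equation}

All our networks contain a graph $H$ whose vertices are terminals. If the formula is unsatisfiable, then $H$ is an expander. An expander can spread the traffic of a \emph{single} commodity evenly over its vertices. After multiplying its capacities by a constant, it can do so for any constant number of commodities. If the formula is satisfiable, then $H$ has almost disconnected pieces, and they remain so after this multiplication. Taking Cartesian powers lets us control the sizes of the pieces.

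This quickly gives the two asymmetric bounds. In the single-source network, each vertex of $H$ has an edge of capacity $1/\rho$ to the source. This suffices when traffic can be spread, but a small isolated piece can request $\rho$ times the capacity that enters it. With many senders, each vertex of $H$ has a thin edge to every sender. If each sender serves its own piece, the direct edges are of little use, and nearly all the traffic must take three hops instead of one.

The symmetric model is harder, because the terminals in $H$ may also communicate with each other, which creates an unbounded number of commodities. We handle this by letting the two ends of each pair meet at one of a constant number of extra vertices, called \emph{ports}. The difficulty is that ports also connect the pieces of $H$, and so they help in the satisfiable case too. We therefore use many copies of $H$ and join them to the ports through a layer of \emph{relays}, indexed by hash functions. Hashing balances the load for every demand, while any particular pair of copies is close to only a small fraction of the ports. In the satisfiable case, we can make these ports far away for the pieces that need them, at a negligible increase in volume. This raises the relevant distances from $6$ to $10$.

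\section{\texorpdfstring{$(\rho - \eps)$}{(rho - epsilon)}-gap for single-source networks}
\label{sec:single}

In this section we collect the properties of expanders used in all three reductions, and then prove Theorem~\ref{gapsingle}.

\subsection{Expanders}

Let $H = (V, w)$ be an undirected graph with nonnegative edge capacities $w$, where edges of capacity zero are regarded as absent. For $A \subseteq V$, let $w(\partial A)$ be the total capacity of the edges with exactly one end in $A$.

\begin{definition}
    $H$ is an \emph{expander} if $w(\partial A) \geq |A| \cdot |V \setminus A| / |V|$ for every $A \subseteq V$.
\end{definition}

The following is the only hardness result that we assume.

\begin{theorem}[\cite{Ope26, Bon26}]\label{usc}
    For every fixed integer $C \geq 2$, there is a polynomial time algorithm that maps each 3CNF formula to a graph $H_0 = (V_0, w_0)$ with $N$ vertices and rational capacities, such that
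    \begin{enumerate}
        \item if the formula is unsatisfiable, then $H_0$ is an expander;
        \item if it is satisfiable, then some $A \subseteq V_0$ has $0 < |A| \leq N/2$ and $w_0(\partial A) \leq |A|/C$.
    \end{enumerate}
    Moreover, one can ensure in the second case that $|A| \geq \sigma N$, where $\sigma > 0$ is a constant that depends at most on $C$.
\end{theorem}

The first part is a rescaling of~\cite[Theorem~1.1]{Ope26}. That theorem provides a threshold $a > 0$ such that the minimum of $w_0(\partial A)/(|A|(N - |A|))$ is at most $a$ for satisfiable formulas and exceeds $Ca$ for unsatisfiable ones, and we divide all capacities by $CaN$. The balance of the cut comes from the same reduction; see~\cite[Lemma~3]{Bon26}. We do not use it in this section.

\begin{lemma}[Spreading]\label{spread}
    Let $H = (V, w)$ be an expander, and let $x \in [0,1]^V$ have average $\bar{x}$. There is a single-commodity flow within the capacities $w$ whose net outflow at each $v \in V$ is $x_v - \bar{x}$.
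\end{lemma}

\begin{proof}
    Let $n = |V|$. The prescribed outflows sum to zero, and for each $A \subseteq V$,
    \[
        x(A) - \bar{x}|A| = \frac{(n - |A|)\, x(A) - |A|\, x(V \setminus A)}{n} \leq \frac{(n - |A|)\,|A|}{n} \leq w(\partial A).
    \]
    The flow therefore exists by the max-flow min-cut theorem.
\end{proof}

\subsection{Planting a small set}

The \emph{Cartesian power} $H_0^t$ has vertex set $V_0^t$. Two tuples that differ in exactly one coordinate, where they take the values $v$ and $v'$, are joined by an edge of capacity $w_0(vv')$. It is well known that edge expansion is preserved by such powers (see, e.g.,~\cite{HT04}), and Bonnet~\cite{Bon26} also applies them to the instances of~\cite{Ope26}. We include the proof for our normalization.

\begin{lemma}\label{power}
    If $H_0$ is an expander, then so is $H_0^t$ for every $t \geq 1$.
\end{lemma}

\begin{proof}
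    Let $n = N^t$, let $w$ denote the capacities of $H_0^t$, and fix $A \subseteq V_0^t$. A \emph{line in direction $i$} is obtained by fixing all coordinates except the $i$-th. Each line induces a copy of $H_0$, and each edge lies in exactly one line. Let $w_i(\partial A)$ be the part of $w(\partial A)$ that comes from lines in direction $i$.

    Choose $x, y \in V_0^t$ independently and uniformly, and put $z^i := (y_1, \dots, y_i, x_{i+1}, \dots, x_t)$. Then $z^{i-1}$ and $z^i$ are independent uniform points of a uniformly random line $L$ in direction $i$. As $H_0$ is an expander,
    \[
        \Pr[A \text{ separates } z^{i-1} \text{ and } z^i] = \frac{1}{N^{t-1}} \sum_{L} \frac{2\,|L \cap A|\,|L \setminus A|}{N^2} \leq \frac{2 w_i(\partial A)}{n}.
    \]
    If $A$ separates $x = z^0$ from $y = z^t$, then it separates two consecutive points. Summing over $i$ gives $2|A|(n - |A|)/n^2 \leq 2w(\partial A)/n$.
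\end{proof}

\begin{lemma}\label{small}
    For fixed $\delta, \eta \in (0,1)$, there is a polynomial time algorithm that maps each 3CNF formula to a graph $H = (V, w)$ with $n$ vertices, such that
    \begin{enumerate}
        \item if the formula is unsatisfiable, then $H$ is an expander;
        \item if it is satisfiable, then some $T \subseteq V$ has $0 < |T| \leq \delta n$ and $w(\partial T) \leq \eta |T|$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $t := \lceil \log_2 (1/\delta) \rceil$, apply Theorem~\ref{usc} with $C := \lceil t/\eta \rceil$, and output $H := H_0^t$. The first property follows from Lemma~\ref{power}. For the second, take $T := A^t$. Then $|T| \leq 2^{-t} n \leq \delta n$ and $w(\partial T) = t\,|A|^{t-1} w_0(\partial A) \leq (t/C)|T| \leq \eta |T|$.
\end{proof}

\subsection{Attaching the source}

\begin{proof}[Proof of Theorem~\ref{gapsingle}]
    Take $H$ from Lemma~\ref{small} with $\delta = 1/\rho$ and a small constant $\eta$. Every $v \in V$ is a receiver with $b_v = 1$. Add a sender $s$ with $b_s = n/\rho$, and join it to every $v \in V$. The imbalance is $\rho$. Let $u^0$ be equal to $1/\rho$ on the new edges and to $w$ on the edges of $H$.

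    Suppose that $H$ is an expander, and let $D \in \Dc$. The vector $x_v := D(s,v)$ lies in $[0,1]^V$, and its average satisfies $\bar{x} \leq 1/\rho$. Send $\bar{x}$ units along each edge $sv$, and add the reverse of the flow from Lemma~\ref{spread}. This delivers exactly $x_v$ units to each $v$, so $u^0 \in \Uc$.

    Now suppose that the formula is satisfiable. Since $|T| \leq n/\rho$, the demand in which each $v \in T$ receives one unit belongs to $\Dc$. It sends $|T|$ units into $T$, whereas the edges entering $T$ have total capacity at most $(1/\rho + \eta)|T|$. Hence $\cng(u^0) \geq \rho/(1 + \rho\eta)$, which is at least $\rho - \eps$ when $\eta$ is small enough.
\end{proof}

\section{\texorpdfstring{$(3 - \eps)$}{(3 - epsilon)}-gap for asymmetric networks}
\label{sec:asym}

The remaining two reductions need almost all of the traffic to make a detour. One small set is not enough for this, so we first arrange for the whole graph to break into pieces.

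\subsection{Planting a partition}

Write $[q] := \{1, \dots, q\}$. Given a partition of $V$, call an edge \emph{crossing} if its ends lie in different parts.

\begin{lemma}\label{partition}
    For a fixed integer $q \geq 2$ and fixed $\eta \in (0,1)$, there is a polynomial time algorithm that maps each 3CNF formula to a graph $H = (V, w)$ with $n$ vertices, such that
    \begin{enumerate}
        \item if the formula is unsatisfiable, then $H$ is an expander;
        \item if it is satisfiable, then $V$ has a partition $V_1, \dots, V_q$ in which $|V_i| \geq (1 - \eta) n/q$ for all $i \in [q]$, and the crossing edges have total capacity at most $\eta n$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Choose an integer $m$ with $(4/5)^m \leq \eta/q$. Apply Theorem~\ref{usc} with $C := \lceil m/\eta \rceil$, and let $\sigma$ be its balance constant. We output $H := H_0^t$ for the constant $t := m \lceil 1/\sigma \rceil$, and view the coordinates as $m$ blocks of length $\lceil 1/\sigma \rceil$. Lemma~\ref{power} gives the first property.

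    Suppose that the formula is satisfiable. Let $\mu := |A|/N \in [\sigma, 1/2]$ and $h := \lfloor 1/(2\mu) \rfloor$. Then $1 \leq h \leq \lceil 1/\sigma \rceil$ and $1/4 \leq h\mu \leq 1/2$. Give each tuple an $m$-bit \emph{signature}, whose $j$-th bit is one if at least one of the first $h$ coordinates of block $j$ lies in $A$. For a uniformly random tuple these bits are independent, and each equals one with probability
    \[
        1 - (1 - \mu)^h \in [1 - e^{-1/4},\, 1/2] \subseteq [1/5,\, 1/2].
    \]
    So each signature class has at most $(4/5)^m n \leq \eta n/q$ elements. Distribute the classes among $q$ parts one at a time, always choosing a currently smallest part. The sizes of the parts never differ by more than $\eta n/q$. In the end the largest part has at least $n/q$ elements, so every part has at least $(1 - \eta) n/q$.

    The ends of a crossing edge have different signatures. Such an edge therefore moves one of the $mh$ inspected coordinates between $A$ and its complement. The total capacity of these edges is
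    \[
        mh \cdot N^{t-1} w_0(\partial A) \leq \frac{mh\mu n}{C} \leq \eta n. \qedhere
    \]
\end{proof}

\subsection{Attaching the senders}

\begin{proof}[Proof of Theorem~\ref{gapasym}]
    Take $H$ from Lemma~\ref{partition}, with constants $q$ and $\eta$ to be fixed at the end. Every $v \in V$ is a receiver with $b_v = 1$. Add senders $s_1, \dots, s_q$, each with bound $n/(\rho q)$, and join each of them to every $v \in V$. The imbalance is $\rho$. Let $u^0$ be equal to $1/(\rho q)$ on the new edges and to $qw$ on the edges of $H$.

    Suppose that $H$ is an expander, and let $D \in \Dc$. For each $j$, the vector $x_v := D(s_j, v)$ lies in $[0,1]^V$ and has average $\bar{x} \leq 1/(\rho q)$. As in the proof of Theorem~\ref{gapsingle}, we route it using the edges at $s_j$ and capacity $w$ inside $H$. The $q$ senders together use at most $qw$ inside $H$, so $u^0 \in \Uc$.

    Now suppose that the formula is satisfiable. Let $s_j$ send $(1 - \eta) n/(\rho q)$ units in total, divided equally among the vertices of $V_j$. Each receiver gets at most $1/\rho \leq 1$, so this demand is in $\Dc$. Give the edge $s_j v$ length $3$ if $v \in V_j$, and length $1$ otherwise. Give the crossing edges of $H$ length $2$, and its other edges length $0$. The volume is at most
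    \[
        n \cdot \frac{q + 2}{\rho q} + 2q\eta n.
    \]
    Fix $j$, and consider the function with value $0$ at $s_j$, value $1$ on $V \setminus V_j$, value $2$ at the other senders, and value $3$ on $V_j$. Along each edge, it changes by at most the length of that edge. Thus $\dist_\ell(s_j, v) \geq 3$ for all $v \in V_j$. The total demand is $(1 - \eta) n/\rho$, so~\eqref{eq:dual} gives
    \[
        \cng(u^0) \geq \frac{3(1 - \eta)}{1 + 2/q + 2\rho q\eta}.
    \]
    Choosing first $q$ large and then $\eta$ small makes this at least $3 - \eps$.
\end{proof}

\section{\texorpdfstring{$(5/3 - \eps)$}{(5/3 - epsilon)}-gap for symmetric networks}
\label{sec:sym}

We now prove Theorem~\ref{gapsym}. We describe the network, show that it supports every demand when $H$ is an expander, and then exhibit a bad demand for the case where $H$ has a planted partition.

\subsection{The network}

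Let $r \geq 2$ be an integer, to be chosen in terms of $\eps$, and define the constants
\[
    \eta := 1/r, \qquad q := 6r^7, \qquad M := r^q, \qquad \Lambda := Mr^2 + 1.
\]
Let $\Psi$ be the set of all $M$ functions $\phi : [q] \to [r]$. Take $H = (V, w)$ from Lemma~\ref{partition} with parameters $q$ and $\eta/\Lambda$, and let $n = |V|$. The network has four kinds of vertices:
\begin{itemize}
    \item a \emph{terminal} $(y, v)$ with bound $1$, for each $y \in [q]$ and $v \in V$;
    \item a \emph{relay} $(\phi, a, v)$, for each $\phi \in \Psi$, $a \in [r]$ and $v \in V$;
    \item a \emph{port} $(\phi, P)$, for each $\phi \in \Psi$ and each set $P \subseteq [r]$ with one or two elements;
    \item a single \emph{hub} $z$.
\end{itemize}
We call $\{y\} \times V$ the \emph{cloud} $y$. The edges and their capacities $u^0$ are as follows:
\begin{itemize}
    \item \emph{cloud edges} form a copy of $H$ on each cloud, with capacities $\Lambda w$;
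    \item an \emph{access edge} of capacity $1/M$ joins $(y, v)$ to $(\phi, \phi(y), v)$, for all $y$, $v$ and $\phi$;
    \item a \emph{port edge} of capacity $(1 + \eta) q/(Mr^2)$ joins $(\phi, a, v)$ to $(\phi, \{a, a'\})$, for all $\phi$, $v$ and all ordered pairs $(a, a') \in [r]^2$;
    \item a \emph{hub edge} of capacity $\eta$ joins each terminal to $z$.
\end{itemize}
The access edges, port edges and hub edges have total capacities $qn$, $(1 + \eta) qn$ and $\eta qn$, respectively. Since $r$ is a constant, the network can be built in polynomial time.

\subsection{Routing on an expander}

Fix a demand $D \in \Dc$. For clouds $y$ and $y'$, possibly equal, let
\[
    d_{yy'} := \frac{1}{n} \sum_{v \in V} \sum_{v' \in V} D\big((y, v), (y', v')\big).
\]
The matrix $d$ is symmetric, and each of its rows sums to at most $1$. For $\phi \in \Psi$ and $(a, a') \in [r]^2$, define
\[
    X_{aa'}(\phi) := \sum_{y :\, \phi(y) = a} \Bigg( \frac{d_{yy}}{r} + \sum_{y' \neq y :\, \phi(y') = a'} d_{yy'} \Bigg).
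\]

\begin{definition}
    A function $\phi \in \Psi$ is \emph{good} if $X_{aa'}(\phi) \leq (1 + \eta) q/r^2$ for all $(a, a') \in [r]^2$. Otherwise it is \emph{bad}.
\end{definition}

\begin{lemma}\label{good}
    At most $\eta M$ functions are bad.
\end{lemma}

\begin{proof}
    Choose $\phi$ uniformly at random, so that its $q$ values are independent. For each $(a, a')$,
    \[
        \E[X_{aa'}] = \frac{1}{r^2} \sum_{y, y'} d_{yy'} \leq \frac{q}{r^2}.
    \]
    Changing one value $\phi(y)$ affects only the terms from row $y$ and column $y$ of $d$, so it changes $X_{aa'}$ by at most $2$. McDiarmid's bounded differences inequality~\cite{McD89} therefore gives $\Pr[X_{aa'} - \E[X_{aa'}] \geq \tau] \leq \exp(-2\tau^2/(4q))$ for every $\tau > 0$. For $\tau = \eta q/r^2 = q/r^3$, this bound equals $\exp(-q/(2r^6)) = e^{-3r}$. Hence $\phi$ is bad with probability at most $r^2 e^{-3r} \leq 1/r = \eta$.
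\end{proof}

\begin{lemma}\label{route}
    If $H$ is an expander, then $u^0$ supports $D$.
\end{lemma}

\begin{proof}
    Split the demand of each pair of terminals $(y, v)$, $(y', v')$ into $M$ equal shares, one for each $\phi \in \Psi$. We assign the share of $\phi$ to \emph{meeting points} as follows.
    \begin{itemize}
        \item If $\phi$ is bad, the share goes to the hub.
        \item If $\phi$ is good and $y \neq y'$, it goes to the port $(\phi, \{\phi(y), \phi(y')\})$.
        \item If $\phi$ is good and $y = y'$, it is divided equally among the $r$ ports $(\phi, \{\phi(y), a'\})$, $a' \in [r]$.
    \end{itemize}
    Both terminals of the pair will send the assigned amount to each meeting point. Decomposing these flows into paths and joining the paths at the meeting points then routes $D$.

    Fix a cloud $y$ and a meeting point $p$. Let $x_v \in [0,1]$ be the total amount that $(y, v)$ has to send to $p$, and let $\bar{x}(y, p)$ be the average of these amounts over $v \in V$. This traffic has one destination, so it is a single commodity. By Lemma~\ref{spread}, we can redistribute it inside the cloud, using capacity $w$, so that every $(y, v)$ holds exactly $\bar{x}(y, p)$ units. If $p = z$, each terminal forwards this amount along its hub edge. If $p = (\phi, P)$ and the amount is positive, then $\phi(y) \in P$, and $(y, v)$ forwards it through the relay $(\phi, \phi(y), v)$.

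    It remains to check the capacities. There are at most $Mr^2 + 1 = \Lambda$ meeting points, so the cloud edges carry at most $\Lambda w$. By Lemma~\ref{good}, each terminal has to send at most $\eta$ units to the hub. So a hub edge at cloud $y$ carries $\bar{x}(y, z) \leq \eta$. Likewise, each terminal has to send at most $1/M$ units to the ports of any one function $\phi$. So the access edge from $(y, v)$ to $(\phi, \phi(y), v)$ carries $\sum_P \bar{x}(y, (\phi, P)) \leq 1/M$. Finally, consider the port edge from $(\phi, a, v)$ to $p = (\phi, \{a, a'\})$. It is unused if $\phi$ is bad. If $\phi$ is good, it carries
    \[
        \sum_{y :\, \phi(y) = a} \bar{x}(y, p) = \frac{X_{aa'}(\phi)}{M} \leq \frac{(1 + \eta) q}{Mr^2}. \qedhere
    \]
\end{proof}

\subsection{Finishing the reduction}

Suppose now that the formula is satisfiable. By Lemma~\ref{partition}, $V$ has a partition $V_1, \dots, V_q$ with $|V_i| \geq (1 - \eta) n/q$ for all $i$, whose crossing edges have total $w$-capacity at most $\eta n/\Lambda$. We say that a terminal or a relay lies in \emph{layer $i$} if its last coordinate belongs to $V_i$. Clouds and layers are both indexed by $[q]$, and the bad demand will exchange the two indices.

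Define edge lengths $\ell$ as follows:
\begin{itemize}
    \item a cloud edge has length $10$ if its ends lie in different layers, and length $0$ otherwise;
    \item an access edge has length $1$;
    \item a port edge between a relay in layer $i$ and a port $(\phi, P)$ has length $10$ if $\phi(i) \in P$, and length $2$ otherwise;
    \item a hub edge has length $5$.
\end{itemize}

\begin{lemma}\label{volume}
    The volume $\ell \cdot u^0$ is at most $(3 + 49\eta) qn$.
\end{lemma}

\begin{proof}
    The cloud edges contribute at most $q \cdot 10 \cdot \Lambda \cdot \eta n/\Lambda = 10\eta qn$. The access edges contribute $qn$, and the hub edges contribute $5\eta qn$. For fixed $\phi$ and $v \in V_i$, at most $2r$ of the $r^2$ pairs $(a, a')$ contain $\phi(i)$. So at most a $2\eta$ fraction of the port edges have length $10$, and the port edges contribute at most $(2 + 16\eta)(1 + \eta) qn$. The sum of these bounds is $(3 + 33\eta + 16\eta^2) qn \leq (3 + 49\eta) qn$.
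\end{proof}

\begin{lemma}\label{distance}
    Let $y \neq y'$, $v \in V_{y'}$ and $v' \in V_y$. Then $\dist_\ell\big((y, v), (y', v')\big) \geq 10$.
\end{lemma}

\begin{proof}
    Suppose that some simple path from $(y, v)$ to $(y', v')$ has length less than $10$. It uses no edge of length $10$, and it avoids the hub. Access edges and cloud edges of length $0$ stay within one layer. The path starts in layer $y'$ and ends in layer $y$, so it visits at least one port. There are two cases.
    \begin{itemize}
        \item The path visits at least two ports. Then it contains at least four port edges. It also contains an access edge before its first port and another one after its last port. Its length is at least $4 \cdot 2 + 2 = 10$.

        \item The path visits exactly one port $(\phi, P)$. It enters this port from layer $y'$ and leaves it into layer $y$. Both of these port edges have length $2$, so $\phi(y') \notin P$ and $\phi(y) \notin P$.

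        The vertex just before the port is a relay $(\phi, a, \cdot)$ with $a \in P$. The part of the path from $(y, v)$ to this relay consists of cloud edges and an odd number of access edges. If it had only one access edge, that edge would start in cloud $y$, and we would get $a = \phi(y) \notin P$. So this part has at least three access edges. Since $\phi(y') \notin P$, the same holds for the part after the port. The length is at least $3 + 2 + 2 + 3 = 10$.
    \end{itemize}
    Both cases contradict the choice of the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gapsym}]
    If the formula is unsatisfiable, then $H$ is an expander, and $u^0 \in \Uc$ by Lemma~\ref{route}.

    Suppose that the formula is satisfiable. For each pair $y < y'$, place a total demand of $(1 - \eta) n/q$ between the sets $\{y\} \times V_{y'}$ and $\{y'\} \times V_y$, divided equally among all pairs with one terminal in each set. Every terminal lies in at most one of these sets, and each set has at least $(1 - \eta) n/q$ elements. So every terminal has total demand at most $1$, and the demand belongs to $\Dc$. Its total amount is $\binom{q}{2} (1 - \eta) n/q = (1 - \eta)(q - 1) n/2$. Combining~\eqref{eq:dual} with Lemmas~\ref{volume} and~\ref{distance}, we obtain
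    \[
        \cng(u^0) \geq \frac{5(1 - \eta)(1 - 1/q)}{3 + 49\eta}.
    \]
    The right-hand side tends to $5/3$ as $r$ grows, so it is at least $5/3 - \eps$ for a large enough constant~$r$.
\end{proof}

\appendix

\section{Reweighting}
\label{sec:appa}

\begin{theor}[Theorem~\ref{reweight} restated]
    Let $1 \leq \alpha < \beta$ be constants, and suppose that there is an $\alpha$-approximation for a family of networks with arbitrary positive costs. Then there is a polynomial time algorithm that, given a network in the family and a positive rational vector $u^0$, either finds $u \in \Uc$ with $u \leq \beta u^0$ or correctly reports that $u^0 \notin \Uc$.
\end{theor}

The proof is a standard multiplicative weights argument in the style of Plotkin et al.~\cite{PST95}. We repeatedly raise the costs of heavily used edges, and then average the reservations obtained.

\begin{proof}
    By increasing $\alpha$ slightly, we may assume that it is rational. Fix a rational $\eta \in (0,1)$ with $(1 + \eta)^3 (\alpha + 2\eta) \leq \beta$. Let $m := |E|$, and put
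    \[
        Z := \lceil 2\alpha m/\eta^2 \rceil, \qquad \theta := \eta/Z, \qquad K := \lceil m/\theta \rceil.
    \]
    The algorithm keeps an integer $L_e$ for each edge, initially zero, and performs $K$ rounds of the following steps.
    \begin{enumerate}
        \item Let $W := \sum_e (1 + \theta)^{L_e}$ and $p_e := (1 + \theta)^{L_e}/W$. Set $c_e := (p_e + \eta/m)/u^0_e$.
        \item Run the $\alpha$-approximation with costs $c$, obtaining $u \in \Uc$.
        \item If $c \cdot u > \alpha(1 + \eta)$, report that $u^0 \notin \Uc$ and stop.
        \item Otherwise, add $z_e := \lceil u_e/(\eta u^0_e) \rceil$ to $L_e$ for each edge $e$.
    \end{enumerate}
    If all rounds are completed, it returns the average $\bar{u}$ of the $K$ reservations, which lies in $\Uc$ by convexity.

    Since $c \cdot u^0 = 1 + \eta$, a report in Step~3 is correct. In Step~4 we have $(\eta/m)\, u_e/u^0_e \leq c \cdot u \leq 2\alpha$, so $z_e \leq Z$. Hence $L_e \leq KZ$ throughout, all numbers have polynomial bit length, and the running time is polynomial.

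    It remains to bound $\bar{u}$. Let $B := \alpha(1 + \eta)/\eta + 1$. In each completed round, $\sum_e p_e z_e \leq (c \cdot u)/\eta + 1 \leq B$. As $\theta z_e \leq \eta$, we have $(1 + \theta)^{z_e} \leq e^{\theta z_e} \leq 1 + (1 + \eta)\theta z_e$. So each round multiplies $W$ by at most $\exp((1 + \eta)\theta B)$. Initially $W = m$, and $\ln(1 + \theta) \geq \theta/(1 + \eta)$. After the last round, every edge therefore satisfies
    \[
        \frac{\theta L_e}{1 + \eta} \leq \ln m + K(1 + \eta)\theta B.
    \]
    Using $\ln m \leq \theta K$, we conclude that
    \[
        \frac{\bar{u}_e}{u^0_e} \leq \frac{\eta L_e}{K} \leq (1 + \eta)\eta + (1 + \eta)^2 \eta B \leq (1 + \eta)^3 (\alpha + 2\eta) \leq \beta. \qedhere
    \]
\end{proof}

\section{Matching algorithms}
\label{sec:appb}

Both algorithms route one average demand along shortest paths and scale up the resulting loads. For a single source this is the obvious algorithm, which reserves capacity for all receivers at once. For $\rho = 1$, the factor $3$ goes back to the tree solutions of Italiano et al.~\cite{ILO06}. To obtain $\max(\rho, 3)$ for every $\rho$, we send traffic through intermediate terminals as in Valiant and Brebner~\cite{VB81}, choosing the intermediate receiver in proportion to its spare capacity.

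\begin{lemma}\label{algo}
    $\AHD$ with imbalance $\rho$ has a $\max(\rho, 3)$-approximation. On single-source instances it has a $\rho$-approximation.
\end{lemma}

\begin{proof}
    Let $k := b(S)$, so that $b(R) = \rho k$. Define $D^0(s,t) := b_s b_t/(\rho k)$ for $s \in S$ and $t \in R$. Under $D^0$, a sender $s$ has total demand $b_s$ and a receiver $t$ has total demand $b_t/\rho$. So $D^0 \in \Dc$, and
    \[
        \OPT \geq \sum_{s \in S} \sum_{t \in R} D^0(s,t) \dist_c(s,t).
    \]
    Let $\gamma := \rho$ if $|S| = 1$, and $\gamma := \max(\rho, 3)$ otherwise. For each pair $(s,t)$, fix a shortest path with respect to $c$, which we call the \emph{link} $st$, and reserve $\gamma D^0(s,t)$ units along it. We output the sum of these reservations. Its cost is at most $\gamma \cdot \OPT$.

    To prove feasibility, let $D \in \Dc$. If $|S| = 1$, then $D(s,t) \leq b_t = \gamma D^0(s,t)$, so each pair can use its own link.

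    Otherwise $\gamma \geq 3$. Since $b(R) \geq b(S)$, we may increase $D$ within $\Dc$ until every sender $s$ has total demand exactly $b_s$. Let $x_t \leq b_t$ be the total demand of receiver $t$, so that $\sum_t x_t = k$. Define
    \[
        \pi_t := \frac{\gamma b_t/\rho - x_t}{(\gamma - 1) k} \qquad \text{for } t \in R.
    \]
    These numbers are nonnegative because $\gamma \geq \rho$, and they sum to one. For all $t' \in R$ and $s' \in S$, send a fraction $\pi_{t'} b_{s'}/k$ of each demand $D(s,t)$ along the three links $st'$, $s't'$ and $s't$.

    A fixed link $st$ then carries $b_s \pi_t$ units as a first hop, $b_s \pi_t$ units as a second hop, and $b_s x_t/k$ units as a third hop. Since $\gamma - 1 \geq 2$, its total load is
    \[
        \frac{b_s}{k} (2k\pi_t + x_t) \leq \frac{b_s}{k} \big((\gamma - 1) k \pi_t + x_t\big) = \frac{b_s}{k} \cdot \frac{\gamma b_t}{\rho} = \gamma D^0(s,t).
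    \]
    Hence the reservation supports $D$.
\end{proof}

\end{document}
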